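\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\def\cS{\mathcal{S}}
\def\sL{{\sf L}}
\def\sR{{\sf R}}
\def\hG{\hat\Gamma}
\def\eT{e_1^{\sf T}}
\def\fm{\mathfrak{m}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A Universal Bifurcation Diagram for Resonance Tongues of Piecewise-Linear, Continuous Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The resonance tongues of piecewise-linear, continuous maps resemble chains of lenses, whatever the dimension of the map. We show that when the tongues come from an attracting, normally hyperbolic circle that crosses the switching manifold twice, there is essentially only one such diagram. The map on the circle is exactly conjugate, by a bi-Lipschitz change of coordinate, to a sawtooth map with two unequal slopes. The bifurcation diagram of any family is the pullback of a single model diagram under a continuous map, and this map is a local homeomorphism at every nondegenerate quasiperiodic point and shrinking point. In this setting we obtain two conjectures of Simpson and Meiss, on the density of shrinking points and on the shape of irrational tongues.
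\end{abstract}

\section{Introduction}

Many models in engineering and economics switch between two smooth laws of motion. When a fixed point of a continuous model of this kind reaches the switching manifold, the nearby dynamics are governed to leading order by
\begin{equation}
f(x)=\begin{cases}A_\sL x+b,& s\le 0,\\ A_\sR x+b,& s\ge 0,\end{cases}
\qquad s=\eT x,\quad x\in\mathbb{R}^N,
\label{eq:f}
\end{equation}
where $A_\sR=A_\sL+w\eT$ for some vector $w$, see \cite{Si16}. Such maps often have attracting invariant circles. A {\em resonance tongue} is the set of parameter values at which the circle has a given rotation number. In two-parameter diagrams the rational tongues look like chains of lenses, joined at points of zero width called {\em shrinking points}.

This shape was found by Yang and Hao \cite{YaHa87} for a sawtooth circle map, and was established for two-slope circle maps by Campbell, Galeeva, Tresser and Uherka \cite{CaGa96}; see also \cite{GlMa25}. Szalai and Osinga \cite{SzOs09} studied it for planar maps with one singular piece, where the circle is a polygon. For the general map (\ref{eq:f}), Simpson and Meiss \cite{SiMe09} determined the boundaries of one tongue near one of its shrinking points. Simpson later located the largest neighboring tongues \cite{Si17}. He showed that in certain sectors near a shrinking point a return map is approximated by a sawtooth map, with an error that tends to zero at the shrinking point \cite{Si18}, and he explained why itineraries within a tongue cannot change in codimension one \cite{Si24}.

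These results for (\ref{eq:f}) concern individual periodic solutions or are asymptotic. They do not describe the whole diagram, and in particular they leave open two conjectures from the last section of \cite{SiMe09}. The first is that shrinking points are generically dense on the curves where one intersection of the circle with the switching manifold maps to the other. The second is that a tongue with irrational rotation number is a curve, a limit of lens chains, along which the fraction of iterates on each side of the switching manifold varies continuously.

We study attracting, normally hyperbolic circles that cross the switching manifold transversally at two points, and call them {\em regular} (Def.~\ref{def:reg}). Such a circle typically has infinitely many corners. The dimension is arbitrary, $f$ need not be invertible, and there is no small parameter. Ths.~\ref{th:red} and \ref{th:str} give the following, with no genericity assumption.
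\begin{itemize}
\item On a regular circle, $f$ is bi-Lipschitz conjugate to a sawtooth map with unequal slopes.
\item If one crossing point maps to the other, $f$ is conjugate on the circle to a rigid rotation. Every rational rotation number then gives a shrinking point.
\item Every family of regular circles has a continuous {\em straightening map} $\chi$ into one fixed two-parameter family of sawtooth maps, and $\chi$ preserves conjugacy classes.
\end{itemize}
For two-parameter families, Th.~\ref{th:unf} adds the following.
\begin{itemize}
\item $\chi$ is a local homeomorphism at each nondegenerate quasiperiodic point and shrinking point. At a quasiperiodic point nondegeneracy means that one $2\times2$ determinant is nonzero. At a shrinking point the transversality assumed in \cite{SiMe09} suffices.
\item Near such a point all tongues, rational and irrational, are therefore arranged as in the model, and both conjectures hold.
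\end{itemize}

Several tools are borrowed. Moving the jumps of a derivative along orbits is standard for circle maps with finitely many breaks \cite{He79,Li05}, and piecewise-affine models of such maps appear in \cite{CuSm14}. The measures of \S\ref{sec:UNFOLD} are analogues of the automorphic measures of Douady and Yoccoz \cite{DoYo99}. The bilinear form of \S\ref{sec:REV} is the Hankel form of linear systems theory, and the term ``straightening'' comes from Douady and Hubbard.

Regular circles are defined in \S\ref{sec:FRAME}, and \S\ref{sec:SAW} collects facts about sawtooth maps. In \S\ref{sec:REV} we reverse symbol sequences to obtain a sign condition on which all three theorems depend. The theorems are proved in \S\ref{sec:RED}, \S\ref{sec:STR} and \S\ref{sec:UNFOLD}. Their hypotheses are verified for an explicit family in \S\ref{sec:EX}, and \S\ref{sec:CONC} discusses what remains open. Three technical proofs are left to the appendices.

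\section{A framework for invariant circles}
\label{sec:FRAME}

Write $A_t=A_\sL+tw\eT$, so that the symbols $\sL$ and $\sR$ become $t=0$ and $t=1$. Let $J(x)$ be $\{0\}$, $[0,1]$ or $\{1\}$ according as $s<0$, $s=0$ or $s>0$. Then $f(x)=A_tx+b$ for every $t\in J(x)$. Also, for any $x$ and $y$,
\begin{equation}
f(y)-f(x)=A_t(y-x),
\label{eq:mv}
\end{equation}
where $t\in J(x')$ for some $x'$ on the segment from $x$ to $y$.

Let $\Gamma$ be an oriented simple closed curve on which $f$ restricts to an orientation-preserving homeomorphism $g:\Gamma\to\Gamma$ without fixed points. Its rotation number is denoted $\omega\in(0,1)$. Suppose $\Gamma$ meets $s=0$ at exactly two points, entering $s<0$ at $c_1$ and leaving at $c_2$.

Let $\hG$ be the set of sequences $z=(x_k,t_k)_{k\in\mathbb{Z}}$ with $x_k\in\Gamma$, $x_{k+1}=f(x_k)$ and $t_k\in J(x_k)$, with the product topology. We say that $z$ lies {\em over} $x_0$, and call $(t_k)$ its {\em itinerary}. The sequences over one point form a product of intervals, so $\hG$ is compact and connected. The limits of sequences over points just ahead of $x$ and just behind $x$ are denoted $z^+(x)$ and $z^-(x)$. Let $\sigma$ be the left shift, and put $M_n(z)=A_{t_{n-1}}\cdots A_{t_0}$.

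\begin{definition}[Regular Circle]
\label{def:reg}
$\Gamma$ is {\em regular} if there are a unit vector $v(z)$, a row vector $u(z)$ with $uv=1$, and a number $\lambda(z)>0$, all continuous on $\hG$, with the following properties.
\begin{enumerate}[label=\alph*)]
\item $A_{t_0}v(z)=\lambda(z)v(\sigma z)$ and $u(\sigma z)A_{t_0}=\lambda(z)u(z)$. For some $C$ and $0<\rho<1$, and all $n\ge0$,
\[
\|M_n(z)|_{\ker u(z)}\|\le C\rho^n\min(1,\lambda_n(z)),\qquad
\lambda_n(z)=\textstyle\prod_{k=0}^{n-1}\lambda(\sigma^kz).
\]
\item Every limiting direction of forward chords of $\Gamma$ that shrink to $x$ equals $v(z)$ for some $z$ over $x$.
\item $p(z)=\eT v(z)$ is negative over $c_1$ and positive over $c_2$.
\end{enumerate}
\end{definition}

Conditions (a) and (b) are the usual ones for an attracting, normally hyperbolic circle \cite{HiPu77}, with every $A_t$ counted as a derivative of $f$ on $s=0$. Condition (c) is transversality. By (a),
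\begin{equation}
M_n(z)=\lambda_n(z)\big[v(\sigma^nz)u(z)+O(\rho^n)\big].
\label{eq:rank1}
\end{equation}
Thus the line $\mathbb{R}v(z)$ depends only on the $t_k$ with $k<0$, and $\mathbb{R}u(z)$ only on those with $k\ge0$. The number $\lambda=|A_{t_0}v|$ depends only on the itinerary, and
\begin{equation}
\log\lambda(z)-\log\lambda(z')=O(\rho^n)\quad\text{if }t_k=t_k'\text{ for }-n\le k\le0.
\label{eq:mem}
\end{equation}
If $z$ and $z'$ lie over the same point, joining the past of $z'$ to the future of $z$ shows that $u(z)v(z')\ne0$. By connectedness, $u(z)v(z')>0$.

Given (a), condition (b) holds as soon as $u(z)y>0$ for every limiting chord direction $y$ at $x$ and every $z$ over $x$. Indeed, pull back chords that converge to $y$. By (\ref{eq:mv}) and a diagonal argument there are a sequence $z$ over $x$ and limiting directions $y_{-n}$ at $x_{-n}$ such that $y$ is the direction of $M_n(\sigma^{-n}z)y_{-n}$ for all $n$. By compactness $u(\sigma^{-n}z)y_{-n}$ is bounded away from zero, so (\ref{eq:rank1}) gives $y=v(z)$. The same argument shows that the one-sided tangents of $\Gamma$ are $v(z^\pm(x))$.

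The next two lemmas are proved in Appendix \ref{sec:A}. Throughout, $f'$ denotes a second map of the form (\ref{eq:f}).

\begin{lemma}
\label{le:rough}
The functions $v,u,\lambda$ extend continuously to all pairs $(z,f')$ in which $f'$ is near $f$ and $z$ is any sequence whose shifts all lie near $\hG$. The extensions satisfy (a) for the matrices of $f'$, with uniform constants.
\end{lemma}

\begin{lemma}
\label{le:pers}
A regular circle is asymptotically stable. For $f'$ near $f$, the maximal invariant set of $f'$ near $\Gamma$ is a regular circle. This circle, its crossing points and its rotation number vary continuously with $f'$.
\end{lemma}

If $z$ has period $n$ we call $\lambda_n(z)$ its {\em multiplier}. The other eigenvalues of $M_n(z)$ lie inside the unit circle, so $I-M_n(z)$ is singular only when the multiplier is one. The effect of changing a symbol is measured by $p$ together with
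\[
q(z)=u(\sigma z)w .
\]

\begin{lemma}
\label{le:flip}
If $z$ and $z'$ lie over $c_i$, have period $n$, and differ only at the indices in $n\mathbb{Z}$, then $\lambda_n(z')-\lambda_n(z)$ has the sign of $(t_0'-t_0)\,p(z)q(z)$.
\end{lemma}

\begin{proof}
We have $M_n(z')-M_n(z)=(t_0'-t_0)M_{n-1}(\sigma z)w\eT$. Multiplying by $u(z)$ and $v(z')$ gives
\[
(\lambda_n(z')-\lambda_n(z))\,u(z)v(z')=(t_0'-t_0)\lambda_{n-1}(\sigma z)\,q(z)p(z').
\]
By (c), $p(z')$ has the sign of $p(z)$.
\end{proof}

\section{Sawtooth maps}
\label{sec:SAW}

A {\em sawtooth map} is a homeomorphism $G$ of $\mathbb{R}/\mathbb{Z}$ with slope $a_\sL>0$ on an arc $[c_1,c_2]$ and slope $a_\sR>0$ on $[c_2,c_1]$. A conjugacy is {\em marked} if it preserves orientation and matches the points $c_1$ and the points $c_2$. For $a_\sL\ne a_\sR$ define $\beta\in(0,1)$ by
\[
\beta\log a_\sL+(1-\beta)\log a_\sR=0 .
\]
If $L_k(\theta)$ counts the points among $\theta,\ldots,G^{k-1}(\theta)$ in $[c_1,c_2)$, the right derivative of $G^k$ is
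\begin{equation}
DG^k(\theta)=(a_\sR/a_\sL)^{k\beta-L_k(\theta)}.
\label{eq:slope}
\end{equation}
We use Denjoy's theorem in the form of \cite[Ch.~VI]{He79}: if the rotation number $\omega$ of $G$ is irrational, then $G$ is conjugate to a rotation and $\log DG^n$ is uniformly bounded as $n$ runs over the continued fraction denominators of $\omega$. The following classification is essentially known, compare \cite{CaGa96}.

\begin{lemma}
\label{le:saw}
Let $a_\sL<a_\sR$. Exactly one of the following holds, with $m/n$ in lowest terms.
\begin{enumerate}[label=\alph*)]
\item {\rm(Quasiperiodic point)} $\omega$ is irrational.
\item {\rm(Shrinking point)} $\omega=m/n$, $n\beta$ is an integer, $G^n$ is the identity, and $c_1,c_2$ lie on one orbit.
\item {\rm(Lens point)} $\omega=m/n$, $l<n\beta<l+1$ for an integer $l$, and $c_1,c_2$ lie on different orbits. Either there are two periodic orbits, avoiding $c_1$ and $c_2$, with $l$ and $l+1$ points in $(c_1,c_2)$; or there is one, containing exactly one $c_i$, with $l$ points in $(c_1,c_2)$.
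\end{enumerate}
In (a) and (b), $G$ has a marked conjugacy to the rotation by $\omega$ with $c_1=0$ and $c_2=\beta$. In (c), the marked conjugacy class is determined by $\omega$, $l$ and which $c_i$, if either, is periodic.
\end{lemma}

\begin{proof}
If $\omega$ is irrational, $L_k/k$ converges uniformly to the invariant measure of $[c_1,c_2]$. Since $DG^k$ has integral one, (\ref{eq:slope}) shows that this measure is $\beta$.

If $\omega=m/n$, let $I$ be the half-open arc between consecutive points of a periodic orbit. Its first $n$ images partition the circle, so just one point $b_i\in I$ reaches $c_i$ in fewer than $n$ steps. Identify the ends of $I$. On the resulting circle $L_n$ rises by one at $b_1$, falls by one at $b_2$, and is otherwise locally constant. The displacement $d(\theta)=G^n(\theta)-\theta-m$ of the lift is continuous there and has a zero.

If $b_1=b_2$, then $d\equiv0$ and $L_n\equiv n\beta$, which gives (b). Otherwise $L_n$ takes two values $l$ and $l+1$, and $d$ has two slopes, necessarily of opposite signs. Hence $l<n\beta<l+1$, and $d$ has its maximum at $b_1$ and its minimum at $b_2$. So $d$ has either two simple zeros or a single zero at one $b_i$, which gives (c).

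In case (c) the stated data fix the cyclic order of the periodic points and the $c_i$. They also fix the direction of motion in each arc between periodic points. Each cycle of these arcs contains exactly one $c_i$. We obtain a marked conjugacy by matching the fundamental domains that start at these points, and extending by the dynamics.
\end{proof}

The {\em model family} is $G_{\alpha,\beta}$, for $(\alpha,\beta)\in\mathbb{R}\times(0,1)$, defined by
\begin{equation}
a_\sL=2^{\beta-1},\quad a_\sR=2^{\beta},\quad c_1=0,\quad c_2=2-2^{1-\beta},\quad G_{\alpha,\beta}(0)=\alpha .
\label{eq:model}
\end{equation}
Its rotation number is continuous, nondecreasing in $\alpha$, and strictly increasing at irrational values \cite[\S11.1]{KaHa95}. It therefore equals $\omega$ on an interval $\alpha_-(\omega,\beta)\le\alpha\le\alpha_+(\omega,\beta)$. For rational $\omega$ the endpoints are given by $\max d=0$ and $\min d=0$. Thus $\alpha_-=\alpha_+$ exactly in cases (a) and (b). In case (c), $c_1$ is periodic exactly at $\alpha_-$, and $c_2$ exactly at $\alpha_+$. For each $\omega$, the functions $\alpha_\pm$ are continuous in $\beta$.

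\section{Reversing symbol sequences}
\label{sec:REV}

Transversality says that $p\ne0$ at the crossings. We also need $q\ne0$ there. This is not an extra assumption, because reversing an itinerary exchanges the roles of $p$ and $q$.

\begin{lemma}
\label{le:dual}
Suppose $\Gamma$ is regular and $g$ is topologically conjugate to a rotation. Then $pq$ is nonzero, with one and the same sign, at all sequences over $c_1$ and $c_2$.
\end{lemma}

\begin{proof}
Let $E$ be the span of the vectors $A_\sL^kw$, $k\ge0$. It is invariant under every $A_t$, and $f$ induces an affine map on $\mathbb{R}^N/E$. By Lem.~\ref{le:pers} the image of $\Gamma$ is a compact invariant set that attracts a neighborhood. So the induced map has all its eigenvalues inside the unit circle, and the image is a point. Hence the chords of $\Gamma$ lie in $E$, and by (\ref{eq:rank1}) so does every $v(z)$.

For polynomials $P$ and $Q$ put
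\[
\langle P(A_\sL)w,\,Q(A_\sL)w\rangle=\eT P(A_\sL)Q(A_\sL)w .
\]
This is a well-defined symmetric form on $E$ with $\langle w,y\rangle=\eT y$. Every $A_t$ is self-adjoint for it, because $\langle A_ty,y'\rangle=\langle A_\sL y,y'\rangle+t(\eT y)(\eT y')$.

No $v(z)$ lies in the kernel of the form. The kernel is invariant and $\eT$ vanishes on it, so otherwise $p(\sigma^kz)=0$ for all $k\ge0$. If $\omega$ is irrational, these shifts accumulate over $c_1$. If $\omega$ is rational, we can slide $x_0$ to the orbit of some $c_i$ without changing the itinerary. Both cases contradict (c).

Let $R$ be the reflection, in the rotation coordinate, that exchanges $c_1$ and $c_2$. It preserves the two arcs and $RgR=g^{-1}$. Thus $z^*=(Rx_{-k},t_{-k})_{k}$ belongs to $\hG$ and depends continuously on $z$. By self-adjointness,
\[
\langle M_n(\sigma^{-n}z^*)y,\,y'\rangle=\langle A_{t_1}\cdots A_{t_n}y,\,y'\rangle=\langle y,\,M_n(\sigma z)y'\rangle .
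\]
By (\ref{eq:rank1}), the two sides are positive multiples of the bilinear forms
\[
\big(u(\sigma^{-n}z^*)y\big)\langle v(z^*),y'\rangle+O(\rho^n)
\quad\text{and}\quad
\langle y,v(\sigma^{n+1}z)\rangle\big(u(\sigma z)y'\big)+O(\rho^n).
\]
On $E$, all four linear factors have norms bounded away from zero. Letting $n\to\infty$ gives $\langle v(z^*),\cdot\,\rangle=\kappa(z)\,u(\sigma z)$ on $E$, where $\kappa$ is continuous and nonzero. As $\hG$ is connected, $\kappa$ has constant sign. Evaluating at $w$, we find
\begin{equation}
p(z^*)=\kappa(z)\,q(z).
\end{equation}
If $z$ lies over one crossing point then $z^*$ lies over the other, so $\kappa(z)p(z)q(z)=p(z)p(z^*)<0$.
\end{proof}

\section{Reduction to a sawtooth map}
\label{sec:RED}

\begin{theorem}
\label{th:red}
Every regular circle is rectifiable, and $g$ has a bi-Lipschitz marked conjugacy to a sawtooth map with $a_\sL\ne a_\sR$. If $c_1$ and $c_2$ lie on one orbit, $g$ is also bi-Lipschitz conjugate to a rigid rotation.
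\end{theorem}

Lem.~\ref{le:saw} therefore classifies regular circles in every dimension, after exchanging $\sL$ and $\sR$ if necessary, and we use its terminology for them. At a shrinking point, the orbit of $c_1$ cuts $\Gamma$ into $n$ arcs on each of which the itinerary, and hence the tangent, is constant. So $\Gamma$ is the invariant polygon of periodic solutions described in \cite{SiMe09}. The last sentence of the theorem has the following consequence.

\begin{corollary}
\label{co:dense}
Consider a path of maps with continuously varying regular circles on which $c_1$ and $c_2$ lie on one orbit. Every point of the path with rational rotation number is a shrinking point. Hence shrinking points are dense on the path unless $\omega$ is constant on some subarc.
\end{corollary}

\begin{proof}[Proof of Th.~\ref{th:red}]
By (b), $\Gamma$ is locally a Lipschitz graph. In the arclength coordinate $g$ is Lipschitz, with derivative $e^\psi$ almost everywhere, where $\psi(x)=\log\lambda(z^+(x))$. The function $\psi$ is right-continuous and has left limits $\log\lambda(z^-(x))$.

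We first show that $\psi$ varies only by jumps. The points $g^k(c_i)$ with $0\le k\le n$ cut $\Gamma$ into at most $2n+2$ half-open arcs. On each of them $t_{-n},\ldots,t_0$ are constant, so by (\ref{eq:mem}) $\psi$ oscillates by $O(\rho^n)$. Let $\psi_n$ be the step function that agrees with $\psi$ at the start of each arc. Then $\psi_n\to\psi$ uniformly, and $\psi_{n+1}-\psi_n$ has total variation $O(n\rho^n)$. Thus $\psi$ has bounded variation and its distributional derivative is purely atomic:
\[
d\psi=\sum_{i=1,2}\,\sum_{k\ge0}j_{i,k}\,\delta_{g^k(c_i)},\qquad j_{i,k}=O(\rho^k).
\]
Here a point with several labels $(i,k)$ has its jump assigned to a label with least $k$.

Next we move the jumps back to the crossing points. Let $U_{i,k}=\sum_{k'\ge k}j_{i,k'}=O(\rho^k)$, and let $\nu$ be any invariant probability measure of $g$. The finite signed measure
\[
\sum_{i=1,2}\,\sum_{k\ge1}U_{i,k}\big(\delta_{g^k(c_i)}-\nu\big)
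\]
has total mass zero, so it equals $d\varphi$ for a right-continuous function $\varphi$ of bounded variation on $\Gamma$. In $d(\varphi\circ g)-d\varphi$ the terms in $\nu$ cancel. Since $j_{i,k}+U_{i,k+1}=U_{i,k}$, we obtain
\begin{equation}
d(\psi+\varphi\circ g-\varphi)=U_{1,0}\,\delta_{c_1}+U_{2,0}\,\delta_{c_2}.
\label{eq:cob}
\end{equation}
Let $h:\Gamma\to\mathbb{R}/\mathbb{Z}$ have derivative proportional to $e^\varphi$. It is bi-Lipschitz, and $G=hgh^{-1}$ satisfies
\begin{equation}
(\log DG)\circ h=\psi+\varphi\circ g-\varphi .
\label{eq:coh}
\end{equation}
By (\ref{eq:cob}), $G$ is a sawtooth map with $\log(a_\sR/a_\sL)=U_{2,0}=-U_{1,0}$.

Suppose $c_2=g^k(c_1)$ with $k>0$; the case $c_1=g^k(c_2)$ is symmetric. We may add any constant to $j_{2,0}$ and subtract it from $j_{1,k}$ without changing $d\psi$. So every ratio $a_\sR/a_\sL$ can be obtained, including the ratio one of a rigid rotation.

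Now suppose $c_1$ and $c_2$ lie on different orbits. Then $U_{i,0}$ is the sum of the jumps of $\psi$ along the orbit of $c_i$. Write $z^\pm=z^\pm(c_i)$. If $c_i$ has period $n$, then $U_{i,0}=\log(\lambda_n(z^+)/\lambda_n(z^-))$ and Lem.~\ref{le:flip} applies. Otherwise $z^+$ and $z^-$ differ only in $t_0$, and (\ref{eq:rank1}) gives
\[
e^{U_{i,0}}=\lim_{n\to\infty}\frac{\lambda_n(z^+)}{\lambda_n(z^-)}
=\frac{u(\sigma z^-)A_{t_0^+}v(z^-)}{u(\sigma z^-)A_{t_0^-}v(z^-)}
=1+(t_0^+-t_0^-)\frac{p(z^-)q(z^-)}{\lambda(z^-)} .
\]
Since $t_0^+-t_0^-=(-1)^i$, in both cases
\begin{equation}
\operatorname{sgn}(a_\sR-a_\sL)=\operatorname{sgn}\,(pq)(z^-(c_i)),\qquad i=1,2.
\label{eq:sign}
\end{equation}
If $a_\sL=a_\sR$, then $g$ is conjugate to a rotation and (\ref{eq:sign}) contradicts Lem.~\ref{le:dual}.
\end{proof}

\section{The straightening map}
\label{sec:STR}

A {\em regular family} is a continuous family of maps $f_\xi$ of the form (\ref{eq:f}), with $\xi$ in a connected subset of a Euclidean space, together with regular circles $\Gamma_\xi$ that continue one another as in Lem.~\ref{le:pers}. The slopes in Th.~\ref{th:red} are not always unique, so we cannot use them as coordinates. We show that the order of the slopes, and the number $\beta$, do behave well.

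\begin{lemma}
\label{le:order}
In a regular family the sawtooth maps can be chosen with $a_\sL<a_\sR$ for all $\xi$, or with $a_\sL>a_\sR$ for all $\xi$.
\end{lemma}

\begin{proof}
By Lem.~\ref{le:dual} and (\ref{eq:sign}), the sign of $(pq)(z^-(c_i))$ is nonzero and independent of $i$. We can take $a_\sR-a_\sL$ to have this sign. For at least one $i$, $pq$ has this sign at every sequence over $c_i$. At quasiperiodic and shrinking points this is Lem.~\ref{le:dual}. At a lens point, take $c_i$ nonperiodic: the sequences over it differ only in $t_0$, which does not affect the sign of $q$. By Lems.~\ref{le:rough} and \ref{le:pers} the sign is locally constant in $\xi$.
\end{proof}

The substitution $x\mapsto-x$ exchanges $\sL$ and $\sR$, so from now on we assume $a_\sL<a_\sR$.

A periodic orbit with rotation number $m/n$ and $l$ points on the left has as its itinerary a shift of the rotational sequence $\cS_l=\cS[l,m,n]$ of \cite{SiMe09}, in which $t_k=0$ if $km\bmod n<l$ and $t_k=1$ otherwise. At a lens point, the period-$n$ itineraries in $\{0,1\}^{\mathbb{Z}}$ are the shifts of $\cS_l$ and $\cS_{l+1}$. By (\ref{eq:slope}) and (\ref{eq:coh}) their multipliers are
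\begin{equation}
(a_\sR/a_\sL)^{n\beta-l}>1\quad\text{and}\quad(a_\sR/a_\sL)^{n\beta-l-1}<1 .
\label{eq:mult}
\end{equation}
At a shrinking point with $l=n\beta$, they are the shifts of $\cS_l$, with multiplier one, and of $\cS_{l\pm1}$. The latter occur over the orbit of $c_1$, and their multipliers differ from one by Lems.~\ref{le:flip} and \ref{le:dual}.

Let $\mu_{\omega,\beta}$ be the distribution of the sequence with $t_k=0$ if $\theta+k\omega\in[0,\beta)$ modulo $1$, and $t_k=1$ otherwise, when $\theta$ is uniformly distributed. It is shift invariant and weakly continuous in $(\omega,\beta)$.

\begin{lemma}
\label{le:beta}
For a regular circle, $\beta$ is the only number in $[0,1]$ such that $\mu_{\omega,\beta}$ is carried by itineraries of $\hG$ and
\begin{equation}
\int\log\lambda\,d\mu_{\omega,\beta}=0 .
\label{eq:lyap}
\end{equation}
It is continuous in any regular family.
\end{lemma}

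\begin{proof}
If $\omega$ is irrational, (\ref{eq:lyap}) follows from (\ref{eq:coh}), and uniqueness holds because the symbol $0$ has frequency $\beta$ in every itinerary. If $\omega=m/n$ and $n\beta'=l'+\tau$ with $l'\in\mathbb{Z}$ and $0\le\tau\le1$, then $\mu_{\omega,\beta'}$ gives weight $1-\tau$ to the shifts of $\cS_{l'}$ and weight $\tau$ to those of $\cS_{l'+1}$. Existence and uniqueness follow from the multipliers listed above. By Lems.~\ref{le:rough} and \ref{le:pers}, both defining properties pass to limits, so uniqueness implies continuity.
\end{proof}

Inside a lens one more coordinate is needed. By (\ref{eq:mult}) there is a unique cycle with itinerary $\cS_l$, and a unique one with itinerary $\cS_{l+1}$. If either itinerary were constant, its cycle would be a fixed point. Hence $1\le l\le n-2$. Among the points of the $\cS_l$-cycle on the right arc $[c_2,c_1]$, let $y_2$ be the first and $y_1$ the last. They are distinct. Put
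\begin{equation}
\eta_i=\eT y_i\ge0,\qquad r=\frac{\eta_1}{\eta_1+\eta_2}.
\label{eq:r}
\end{equation}
Then $r=0$ exactly when $c_1$ is periodic, and $r=1$ exactly when $c_2$ is. The cycle solves a nonsingular linear system, so $r$ is continuous on the set of lens points with given $m/n$ and $l$.

\begin{definition}[Straightening Map]
Let $\chi(\xi)=\big((1-r)\alpha_-(\omega,\beta)+r\alpha_+(\omega,\beta),\ \beta\big)$, where $\omega$, $\beta$ and $r$ are those of $\Gamma_\xi$. At quasiperiodic and shrinking points $\alpha_-=\alpha_+$, and $r$ is not needed.
\end{definition}

\begin{theorem}
\label{th:str}
For every regular family, $\chi$ is continuous, and $f_\xi|_{\Gamma_\xi}$ has a marked conjugacy to the model map $G_{\chi(\xi)}$.
\end{theorem}

In particular, the fraction of iterates on the left is continuous along every irrational tongue. Along a path in the $m/n$-tongue, $l$ can change only at a shrinking point, and the path contains a shrinking point for every integer value taken by $n\beta$.

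\begin{proof}
The conjugacy comes from Th.~\ref{th:red} and Lem.~\ref{le:saw}. Let $\xi_j\to\xi$. Then $(\omega_j,\beta_j)\to(\omega,\beta)$, so each limit point of the bounded sequence $\chi(\xi_j)=(\alpha_j,\beta_j)$ lies in $[\alpha_-,\alpha_+]\times\{\beta\}$. This settles the case $\alpha_-=\alpha_+$.

Suppose $\xi$ is a lens point. Along any subsequence with $\omega_j=\omega$, continuity of $r$ gives the result. If $\omega_j<\omega$ infinitely often, the displacement $d$ at $\xi$ is nowhere positive, so $r=0$. Along that subsequence $\alpha_j<\alpha_-(\omega,\beta_j)$, and hence $\alpha_j\to\alpha_-(\omega,\beta)$. The case $\omega_j>\omega$ is symmetric.
\end{proof}

\section{Unfolding quasiperiodic points and shrinking points}
\label{sec:UNFOLD}

Consider a regular family in which $A_\sL$, $w$ and $b$ are $C^1$ functions of $\xi\in\mathbb{R}^2$, and let $\xi=0$ be a quasiperiodic point or a shrinking point. A probability measure $\fm$ on $\hG$ is called {\em adjoint} if
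\begin{equation}
\int\frac{F\circ\sigma}{\lambda}\,d\fm=\int F\,d\fm
\label{eq:adj}
\end{equation}
for all continuous $F$, and hence for all bounded Borel $F$. Let a dot denote the derivative at $\xi=0$ in a direction $X$, and define the linear functionals
\[
\Lambda(X)=\int\frac{u(\sigma z)\dot A_{t_0}v(z)}{u(\sigma z)A_{t_0}v(z)}\,d\mu_{\omega,\beta},\qquad
\Omega_\fm(X)=\int Y\,d\fm,\quad Y(z)=\frac{u(\sigma z)\dot f(x_0)}{\lambda(z)} .
\]
The first integrand depends only on the itinerary. Informally, $\Lambda$ measures the change in stretching along the circle and $\Omega_\fm$ the drift along it.

\begin{definition}[Nondegenerate Point]
The point $\xi=0$ is {\em nondegenerate} if $\Lambda$ and $\Omega_\fm$ are linearly independent for every adjoint measure $\fm$.
\end{definition}

The next lemma, proved in Appendix \ref{sec:B}, reduces this to one determinant.

\begin{lemma}
\label{le:nondeg}
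At a quasiperiodic point there is exactly one adjoint measure. At a shrinking point with $l=n\beta$, let $\check s_1(\xi)$ and $\check s_2(\xi)$ be the first components of the points that continue $c_1$ and $c_2$ on the (possibly virtual) $\cS_{l-1}$-cycle. If $\partial(\check s_1,\check s_2)/\partial\xi$ is nonsingular, the shrinking point is nondegenerate.
\end{lemma}

\begin{theorem}
\label{th:unf}
At a nondegenerate quasiperiodic point or shrinking point, $\chi$ maps a neighborhood homeomorphically onto an open subset of the parameter plane of (\ref{eq:model}).
\end{theorem}

Choose the neighborhood so that its image is a rectangle $(\alpha_1,\alpha_2)\times(\beta_1,\beta_2)$. If $\beta_2-\beta_1$ is small, every model tongue with rotation number near $\omega$ crosses this rectangle from bottom to top. Then \S\ref{sec:SAW} gives the following description of these tongues for $f_\xi$.
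\begin{itemize}
\item Each irrational tongue is an arc, and the fraction $\beta$ of iterates on the left is a coordinate on it.
\item The $m/n$-tongue is a chain of lenses, with exactly one shrinking point for each integer in $(n\beta_1,n\beta_2)$ and no other point of zero width. As $m/n$ tends to an irrational number, the chain converges to the corresponding arc.
\item For each $k\ne0$, the set on which $g^k(c_1)=c_2$ is given by $\beta=k\omega\bmod1$. It consists of arcs on which $\omega$ is a coordinate, so shrinking points are dense in it.
\end{itemize}
These statements contain both conjectures of \cite{SiMe09}.

\begin{proof}[Proof of Th.~\ref{th:unf}]
By Th.~\ref{th:str} and invariance of domain, it is enough to show that $\chi$ is injective near $0$. Suppose instead that $\xi_j\ne\xi_j'$ tend to $0$ and $\chi(\xi_j)=\chi(\xi_j')$. Put $\varepsilon_j=|\xi_j'-\xi_j|$, and pass to a subsequence so that $(\xi_j'-\xi_j)/\varepsilon_j\to X$. Write $f=f_{\xi_j}$ and $f'=f_{\xi_j'}$. These maps have the same $\omega_j$ and $\beta_j$, and at lens points the same $r$. For sequences near $\hG_0$, Lem.~\ref{le:rough} provides $v,u,\lambda$ for $f$ and $v',u',\lambda'$ for $f'$.

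We first show that $\Lambda(X)=0$. By (a),
\[
1+\frac{u(\sigma z)(A'_{t_0}-A_{t_0})v'(z)}{u(\sigma z)A_{t_0}v'(z)}
=\frac{\lambda'(z)}{\lambda(z)}\cdot\frac{(uv')(\sigma z)}{(uv')(z)} .
\]
The function $uv'$ is close to one and depends only on the itinerary. By (\ref{eq:lyap}) and shift invariance, the logarithm of the right side has integral zero against $\mu_{\omega_j,\beta_j}$. Dividing by $\varepsilon_j$ and letting $j\to\infty$ gives $\Lambda(X)=0$.

Hence $\Omega_\fm(X)\ne0$ for every adjoint $\fm$. These measures form a convex set, so after exchanging $\xi_j$ and $\xi_j'$ if necessary, $\Omega_\fm(X)>0$ for all of them. Put
\[
Y_j(z)=u(\sigma z)\,(f'-f)(x_0)/\lambda(z).
\]
Suppose $\fm_j$ are probability measures that satisfy (\ref{eq:adj}) for the $\lambda$ of $f$, and whose supports approach $\hG_0$. Their weak limits are adjoint and $Y_j/\varepsilon_j\to Y$, so
\begin{equation}
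\int Y_j\,d\fm_j>0\quad\text{for all large }j.
\label{eq:pos}
\end{equation}
We contradict this by comparing orbits. If an orbit $(x_k)$ of $f$ and an orbit $(x_k')$ of $f'$ share an itinerary $(t_k)$, then $\Delta_k=x_k'-x_k$ satisfies the exact relation
\begin{equation}
\Delta_{k+1}=A_{t_k}\Delta_k+(f'-f)(x_k').
\label{eq:diff}
\end{equation}
For $z=(x_k',t_k)$ and $F(z)=u(z)\Delta_0$, this gives $F(\sigma z)/\lambda(z)-F(z)=Y_j(z)$.

Suppose infinitely many $\xi_j$ are quasiperiodic points or shrinking points. Pair the orbits of $f$ and $f'$ by a marked conjugacy. The map $f$ has an adjoint measure: use Lem.~\ref{le:nondeg} in the first case, and in the second normalize
\begin{equation}
\sum_{k=0}^{n-1}\delta_{\sigma^kz}/\lambda_k(z),
\label{eq:per}
\end{equation}
where $z$ has period $n$ and multiplier one. Transport this measure by the conjugacy to obtain $\fm_j$. As $F$ is bounded, (\ref{eq:adj}) gives $\int Y_j\,d\fm_j=0$, contrary to (\ref{eq:pos}).

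So we may assume that each $\xi_j$ is a lens point, with $\omega_j=m/n$ and $l<n\beta_j<l+1$, where $l$, $m$ and $n$ depend on $j$. Fix $i\in\{1,2\}$, and let $(x_k)$ and $(x_k')$ be the $\cS_l$-cycles starting at $y_i$ and $y_i'$. Their common itinerary has the symbol $1$ at the indices in $n\mathbb{Z}$. Form $z$ from $(x_k')$ by replacing these symbols with $\tau\in[0,1]$. For $\tau=0$ the itinerary is a shift of $\cS_{l+1}$. We claim that $\tau\in(0,1)$ can be chosen so that
\begin{enumerate}[label=\roman*)]
\item $\lambda_n(z)=1$;
\item the shifts of $z$ approach $\hG_0$ as $j\to\infty$;
\item for large $j$, $q(z)$ has the sign that $q$ has over $c_i$ at $\xi=0$.
\end{enumerate}
If $y_i'\to c_i$, then (ii) and (iii) hold for all $\tau$, and (i) follows from (\ref{eq:mult}) and the intermediate value theorem. This covers the case $\omega_j\ne\omega(0)$, because the cycles then become dense in the circle. For irrational $\omega(0)$ this follows from minimality. For $\omega(0)=m_0/n_0$, the map $f'^{\,n_0}$ is near the identity on its circle and has no fixed point there, so its orbits go around in small steps.

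If $\omega_j=\omega(0)$, then $l$ is $n\beta(0)-1$ or $n\beta(0)$. In the first case the cycle converges to the orbit of $c_1$, and again $y_i'\to c_i$. In the second, the modified itineraries all occur over $c_i$ at $\xi=0$, so their multipliers are defined for $f$ and (i) can be arranged. At $\xi=0$ the multiplier is one only for $\tau=1$, by Lems.~\ref{le:flip} and \ref{le:dual}. Hence $\tau\to1$, which gives (ii). Every limit of $z$ lies over the edge of the polygon that adjoins $c_i$ on the right, and has the itinerary of that edge. Since $u$ is constant along each edge, (iii) follows. This proves the claim.

When (\ref{eq:diff}) is written with the modified itinerary, it gains the term $(1-\tau)(\eta_i'-\eta_i)w$ at $k=0$. Multiply by $u(\sigma^{k+1}z)/\lambda_{k+1}(z)$ and sum over one period. By (i) the terms in $\Delta_k$ cancel, leaving
\[
0=\sum_{k=0}^{n-1}\frac{Y_j(\sigma^kz)}{\lambda_k(z)}+(1-\tau)\frac{q(z)}{\lambda(z)}(\eta_i'-\eta_i).
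\]
The sum is positive, by (\ref{eq:pos}) applied to the normalization of (\ref{eq:per}). Thus $q(z)(\eta_i'-\eta_i)<0$ for $i=1,2$. By Lem.~\ref{le:dual} and (c), $q$ has opposite signs over $c_1$ and $c_2$. So one $\eta_i$ strictly increases and the other strictly decreases. By (\ref{eq:r}), $r\ne r'$, which is a contradiction.
\end{proof}

\section{A planar family}
\label{sec:EX}

Identify the plane with $\mathbb{C}$, take $s=\operatorname{Re}\zeta-1$, fix $0<\kappa\le1$, and let
\begin{equation}
f_\xi(\zeta)=\xi\,\big(\zeta-\kappa\max(s,0)\big),\qquad \xi\in\mathbb{C},\quad|\xi|>1 .
\label{eq:ex}
\end{equation}
This is an unstable focus restrained by compressing a half-plane. It is invertible when $\kappa<1$.

\begin{lemma}
\label{le:ex}
Suppose all iterates of the closed unit disk lie in $|\zeta|\le\sec\gamma$, where $0<\gamma<\min(\pi/6,|\arg\xi|)$. Then the closure of their union is bounded by a regular circle. If $\xi$ is a quasiperiodic point or a shrinking point, it is nondegenerate.
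\end{lemma}

The hypothesis holds for all $|\xi|>1$ near any $\xi_0$ on the unit circle that is not a root of unity. Indeed $f_{\xi_0}$ never increases $|\zeta|$, and decreases it when $s>0$. So for any radius greater than one, some iterate maps the closed disk of that radius into its interior, and this persists under perturbation. By adding coordinates that are mapped to zero and applying Lem.~\ref{le:pers}, we obtain open sets of maps with regular circles for every $N\ge2$.

\begin{proof}
Let $K$ be a compact convex set between the disks of radii $1$ and $\sec\gamma$. At $\zeta\in\partial K$, each supporting direction is within $\gamma$ of ${\rm i}\zeta$. Where $s\ge0$ we have $|\arg\zeta|\le\gamma$, so this part of $\partial K$ is a concave graph over a vertical chord. Compressing it preserves convexity and is a homeomorphism on the boundary. Hence the iterates of the disk are convex and increasing, and their limit is bounded by an invariant circle $\Gamma$. Because $|\xi|>1$, each orbit on $\Gamma$ enters $s>0$ within a bounded time, and $\Gamma$ has two crossings. It has no fixed point because $|\arg\xi|>\gamma$.

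Let $C_\phi(\zeta)$ be the cone of vectors within $\phi$ of ${\rm i}\zeta$, where $\gamma\le\phi\le\pi/4$. We claim that
\[
A_tC_\phi(\zeta)\subset C_\phi(f(\zeta)),\qquad A_t^{\sf T}C_\phi(f(\zeta))\subset C_\phi(\zeta),\qquad t\in J(\zeta).
\]
Multiplication by $\xi$ preserves the cone field, so only the compression matters. For $s\ge0$ the cone contains the vertical, and the compression multiplies slopes measured from the vertical by $1-\kappa t$. This settles $s=0$. For $\zeta=x+{\rm i}y$ with $x>1$, the edges of the cone have slopes of size $(xT\pm y)/(x\mp yT)$, where $|y|\le T=\tan\phi\le1$. Replacing $x$ by $(1-\kappa)x+\kappa$ multiplies the numerator and the denominator by factors in $[1-\kappa,1]$. This gives both inclusions, and the first is strict when $\phi=\pi/4$.

An iterate therefore maps the nonzero vectors of $C_{\pi/4}$ into its interior. By the cone criterion \cite{Ru79} there are continuous $v,u,\lambda$ satisfying the identities in (a) and (\ref{eq:rank1}). By the inclusions, $v$ and $u^{\sf T}$ lie in $C_\gamma$. For normal contraction, use $\zeta$ as a basis modulo $v$, and note that $A_t\zeta=f(\zeta)-\kappa t\xi$. When $s\ge0$, $\xi$ is a positive multiple of $f(\zeta)$ modulo $v(\sigma z)$. So the normal multiplier is at most one, and uniformly less than one when $s>0$. It is nonnegative because $\det A_t\ge0$. This proves (a).

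Limiting chord directions are supporting directions, so they lie in $C_\gamma$, and (b) follows from the remark in \S\ref{sec:FRAME}. At a crossing, the compression with factor $1-\kappa t$ turns supporting directions toward the vertical, and no farther than the fully compressed tangent of the right arc. Thus $A_t$ takes supporting directions to supporting directions, and by (\ref{eq:rank1}) every $v(z)$ is one. The line $s=0$ does not support $\Gamma$, which gives (c).

Finally, let $X=\epsilon\xi\ne0$. The integrands of $\Lambda$ and $\Omega_\fm$ are positive multiples of $u(\epsilon v)$ and $u(\epsilon\zeta)$, evaluated at $\sigma z$. The angle between $u^{\sf T}$ and $v$ is at most $2\gamma$, so $\Lambda(X)=0$ forces the direction of $\epsilon$ to lie within $2\gamma$ of $\pm{\rm i}$. Then $\pm\epsilon\zeta$ is everywhere within $3\gamma<\pi/2$ of $u^{\sf T}$, and $\Omega_\fm(X)\ne0$.
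\end{proof}

\section{Discussion}
\label{sec:CONC}

The lens chains of (\ref{eq:f}) have a single cause in all dimensions. Corners of the invariant circle are created only at the two crossings and then decay exponentially. Their effect on the circle map can therefore be collected into two breaks, and the reversibility of rotational itineraries prevents these breaks from vanishing. Results on sawtooth maps then apply to (\ref{eq:f}). For example, by Herman's theorem on maps with two breaks \cite{He79}, the invariant measure of a quasiperiodic regular circle is absolutely continuous with respect to arclength exactly when $c_1$ and $c_2$ lie on one orbit.

Regularity is a genuine restriction. Invariant circles can be destroyed \cite{SiMe08}, and near some shrinking points the approximating sawtooth maps of \cite{Si18} are noninvertible. Our theorems do not cover such parameters. Some nondegeneracy is needed in Th.~\ref{th:unf}, as a constant family shows, but we have not proved that every quasiperiodic point or shrinking point admits a nondegenerate unfolding. Nor do we claim any smoothness for $\chi$, so statements about Lebesgue measure in parameter space do not transfer from the model.

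\appendix

\section{Proofs of Lems.~\ref{le:rough} and \ref{le:pers}}
\label{sec:A}

\begin{proof}[Proof of Lem.~\ref{le:rough}]
Extend $v$ and $u$ continuously to $v^0$ and $u^0$ near $\hG$, with $u^0v^0=1$. Fix a large $n$. By (\ref{eq:rank1}), for the pairs considered, $M_n(z)$ is a positive multiple of a small perturbation of $v^0(\sigma^nz)u^0(z)$. So $y\mapsto M_ny/(u^0(\sigma^nz)M_ny)$ contracts the unit ball about $v^0(z)$ in the hyperplane $u^0(z)y=1$ into the corresponding ball at $\sigma^nz$. These contractions have a unique invariant section. It is continuous in $(z,f')$ and extends $v$. If the neighborhoods are small, its normalized image under one step is another such section, so its direction is invariant under one step. Rescaling gives $v$ and $\lambda$, and the transposes give $u$. The inequality $\|M_n|_{\ker u}\|<\frac12\min(1,\lambda_n)$ persists by continuity, and iterating it gives (a).
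\end{proof}

\begin{proof}[Proof of Lem.~\ref{le:pers}]
Since $u(z)v(z')>0$ over each point, a partition of unity gives a smooth row vector field $\tilde u$ near $\Gamma$ with $\tilde u(x)v(z)>0$ for all $z$ over $x$. By (b), for $x$ near $\Gamma$ there is a unique nearby $\pi(x)\in\Gamma$ with $\tilde u(x)(x-\pi(x))=0$. The map $\pi$ is a continuous retraction, and
\begin{equation}
\tilde u(x)(\pi(y)-\pi(x))=\tilde u(x)(y-x)+O\big(|y-x|\operatorname{dist}(y,\Gamma)\big).
\label{eq:pi}
\end{equation}

Let $K(x)$ be the set of nonzero vectors whose direction is within $\delta$ of $v(z)$ for some $z$ over a point within $\delta$ of $x$. Fix $\delta$ so small that $\tilde u(x)$, and $u(z)$ for all such $z$, are at least $\delta$ on the unit vectors of $K(x)$. Call a vector {\em transverse} at $x$ if it is not in $\pm K(x)$.

Fix a large $n$. Let $x$ and $y$ be close to each other and to $\Gamma$, let $f'$ be close to $f$, and put $\Delta_k=f'^k(y)-f'^k(x)$. By (\ref{eq:mv}) and compactness, $\Delta_n=M\Delta_0$ with $M$ as close as we wish to $M_n(z)$, for some $z$ over a point near $x$. Then (a) and (b) give, with $C$ independent of $n$:
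\begin{enumerate}[label=\roman*)]
\item if $\Delta_n$ is transverse, then so is $\Delta_0$, and $|\Delta_n|\le C\rho^n|\Delta_0|$;
\item if $\Delta_0$ is transverse, then $|\Delta_0|\le C(\operatorname{dist}(x,\Gamma)+\operatorname{dist}(y,\Gamma))$.
\end{enumerate}
For (i), note that $\Delta_n=\lambda_n\,(u\Delta_0)\,v(\sigma^nz)+O(\rho^n\min(1,\lambda_n)|\Delta_0|)$. For (ii), a longer $\Delta_0$ would be nearly parallel to a short chord of $\Gamma$.

Take $f'=f$, and choose $y\in\Gamma$ with $f^n(y)=\pi(f^n(x))$. Then $\Delta_n$ is transverse, so $\operatorname{dist}(f^n(x),\Gamma)\le\frac12\operatorname{dist}(x,\Gamma)$. Thus $\Gamma$ is asymptotically stable, and has arbitrarily thin compact neighborhoods $V$ that $f$ maps into their interiors. For $f'$ near $f$ let $\Gamma'=\bigcap_{k\ge0}f'^k(V)$.

Consider two bi-infinite orbits of $f'$ in $V$ whose difference $\Delta_0$ is small and transverse. As $g$ is injective and $V$ is thin, $\Delta_{-n}$ is small enough for (i) and (ii) to apply. So it is transverse, and of the order of the thickness of $V$. By induction the same holds for every $\Delta_{-kn}$, and $|\Delta_{-kn}|\le\frac12|\Delta_{-(k+1)n}|$. Hence the orbits coincide.

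It follows that $f'$ is a homeomorphism of $\Gamma'$ and that short chords of $\Gamma'$ lie in $\pm K$. By (\ref{eq:pi}), $\pi$ is injective on $\Gamma'$. The maps $\pi f'$ and $g\pi$ are close on $V$, so $\pi f'^k$ has degree one on $\Gamma$ for every $k$. By compactness $\pi(\Gamma')=\Gamma$. Thus $\pi$ conjugates $f'|_{\Gamma'}$ to a homeomorphism of $\Gamma$ close to $g$.

Lem.~\ref{le:rough} gives (a) for $\Gamma'$. By (\ref{eq:pi}) its short forward chords lie in $K$, so the remark in \S\ref{sec:FRAME} gives (b). By continuity of $v$, $s$ is strictly monotone along $\Gamma'$ near $c_1$ and $c_2$. So $\Gamma'$ has exactly two crossings and satisfies (c). Continuity in $f'$ follows because $V$ can be taken arbitrarily thin.
\end{proof}

\section{Proof of Lem.~\ref{le:nondeg}}
\label{sec:B}

\begin{proof}
First let $\omega$ be irrational. An adjoint measure satisfies $\fm(\sigma^nB)=\int_B\lambda_n^{-1}d\fm$. Each $z$ differs from $z^+(x_0)$ in at most two symbols. By (\ref{eq:mem}), (\ref{eq:coh}) and Denjoy's bound, $\lambda_n$ is therefore uniformly bounded for infinitely many $n$. As $\fm$ is finite, its projection to $\Gamma$ has no atoms, so we may regard $\fm$ as a measure on $\Gamma$. It has full support by minimality.

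By (\ref{eq:coh}), such a measure is adjoint exactly when the normalized distribution function of $e^{-\varphi}\fm$ is a marked conjugacy from $g$ to a sawtooth map with slopes $1/a_\sL$ and $1/a_\sR$. These slopes determine the lengths of the two arcs. With $c_1=0$, there is exactly one such map with rotation number $\omega$, by strict monotonicity at irrational values. It has the same $\beta$ as $g$. So the marked conjugacy exists by Lem.~\ref{le:saw}, and is unique by minimality. Hence $\fm$ exists and is unique.

Now consider a shrinking point, and let $X\ne0$ satisfy $\Lambda(X)=0$. We must show that $\Omega_\fm(X)\ne0$ for every adjoint $\fm$. Put
\[
D(z)=\sum_{k=0}^{n-1}Y(\sigma^kz)/\lambda_k(z),
\]
so that $n\Omega_\fm(X)=\int D\,d\fm$. On a closed edge of the polygon, taken with its own itinerary, $D$ is $u$ applied to the parameter derivative of the $n$-step affine map. It is affine in $x_0$, with derivative $u\dot M_nv=n\Lambda(X)=0$ along the edge. Also $D(\sigma z)=\lambda(z)D(z)$ there. So $D$ has the same sign $\epsilon\in\{-1,0,1\}$ on all edges.

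The derivative of the $\cS_{l-1}$-cycle satisfies $\dot x_{k+1}=A_{\check t_k}\dot x_k+\dot f(x_k)$, where its itinerary $(\check t_k)$ has the symbol $1$ at both crossings. If $\fm$ is an adjoint measure carried by sequences over the orbit of $c_1$, then (\ref{eq:adj}) with $F(z)=u(z)\dot x_0$ gives
\begin{equation}
\Omega_\fm(X)=-\sum_{i=1,2}\partial_X\check s_i\int_{x_0=c_i}(1-t_0)\frac{q}{\lambda}\,d\fm .
\label{eq:vert}
\end{equation}
Let $q_i=\pm1$ be the sign of $q$ over $c_i$. Apply (\ref{eq:vert}) to the measures (\ref{eq:per}) of $z^+(c_1)$ and $z^-(c_1)$. The first has $t=0$ at $c_1$ and $t=1$ at $c_2$, and the second has the reverse. Both are edge itineraries, so $-q_i\,\partial_X\check s_i$ has sign $\epsilon$ for $i=1,2$. By hypothesis these two numbers are not both zero, so $\epsilon\ne0$.

Therefore (\ref{eq:vert}) has sign $\epsilon$ unless $\fm$ is carried by the shifts of $\cS_{l-1}$. That is impossible, because their multiplier is not one. Every adjoint measure is a convex combination of one over the orbit of $c_1$ and one over the open edges, so $\Omega_\fm(X)$ always has sign $\epsilon$.
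\end{proof}

\end{document}
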